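# A trace proof of the classification of Ising vectors in $V_\Lambda^+$ and $V_L^+$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Shimakura proved that every Ising vector of $V_\Lambda^+$, where $\Lambda$ is the Leech lattice, lies in $V_E^+$ for a sublattice $E\cong\sqrt2E_8$. We give a short direct proof, which also determines all Ising vectors of $V_L^+$ for every even lattice $L$ without roots. An Ising vector acts on the weight one space of $V_L$ with trace $\frac12$, so its nonzero eigenvalues there are either $\frac12$ once or $\frac1{16}$ eight times. The first case gives $A_1$. In the second case, one identity in weight two produces the 240 roots of $E_8$. No earlier classification of Ising vectors is used.

## 1. Introduction

An *Ising vector* of a complex vertex operator algebra (VOA) is a weight two vector that generates the simple Virasoro VOA $L(\frac12,0)$ and is the conformal vector of that subalgebra. For a positive definite even lattice $L$, let $V_L$ be the lattice VOA, and let $V_L^+$ be the subalgebra fixed by the standard lift $\theta$ of $-1$. The *norm* of $\alpha$ is $\langle\alpha,\alpha\rangle$, and $L_n$ denotes the set of vectors of norm $n$. We say that $L$ has *no roots* if $L_2=\emptyset$.

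We give a new proof of the main theorem of [LS].

**Theorem 1** (Lam–Shimakura). *Let $\Lambda$ be the Leech lattice. For every Ising vector $e\in V_\Lambda^+$ there is a sublattice $E\cong\sqrt2E_8$ of $\Lambda$ such that $e\in V_E^+$.*

We obtain it from the explicit classification, which involves two families of vectors. For $\alpha\in L_4$, put
$$\omega^\pm(\alpha)=\tfrac1{16}\alpha(-1)^2\mathbf 1\pm\tfrac14\bigl(e^\alpha+\theta(e^\alpha)\bigr).$$
Next let $E\cong\sqrt2E_8$ be a sublattice of $L$. All inner products in $E$ are even, so the subgroup $\hat E=\{\pm e^\lambda:\lambda\in E\}$ of the twisted group algebra is abelian. A *splitting* is a homomorphism $s:E\to\hat E$ with $s(\lambda)\in\{\pm e^\lambda\}$. The signs on a basis of $E$ can be chosen freely, so there are $2^8$ splittings. With $\omega_E$ the conformal vector of $V_E$, put
$$\omega(E,s)=\tfrac1{16}\omega_E+\tfrac1{32}\sum_{\alpha\in E_4}s(\alpha)\ \in V_E^+ .$$
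These are the vectors denoted $\varphi_x(e_E)$ in [LS].

**Theorem 2.** *Let $L$ be a positive definite even lattice without roots. Every Ising vector of $V_L^+$ is either $\omega^\pm(\alpha)$ for some $\alpha\in L_4$, or $\omega(E,s)$ for some sublattice $E\cong\sqrt2E_8$ of $L$ and some splitting $s$.*

Conversely, all these vectors are Ising vectors [DMZ, DLMN, G]. We do not use the converse.

### Previous proofs

Theorem 2 was established in three stages.

1. Lam, Sakuma and Yamauchi [LSY] proved it for $L=\sqrt2R$, with $R$ a root lattice, and conjectured the general case. They embed $V_{\sqrt2R}^+$ in a code VOA and apply Lam's classification [La] of Ising vectors of $\sigma$-type in code VOAs. They also need a lemma on pairs of Ising vectors: if $V_1=0$ and the Miyamoto involution $\tau_e$ is trivial, then every $\tau_f$ fixes $e$. That lemma is proved by a lengthy elimination in the Griess algebra.

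2. Lam and Shimakura [LS] proved it for $L=\Lambda$ by reduction to the case $\sqrt2R$. The reduction uses the lemma on pairs, the structure of $\operatorname{Aut}V_\Lambda^+$, and a case analysis of the involutions of the Conway groups and their eigenlattices.

3. Shimakura [S] proved it for all $L$ without roots. This is the simplest earlier proof of Theorem 1 that I know. It avoids the case analysis, but it is again a reduction to the classification in [LSY], using the lemma on pairs and auxiliary lattices.

### What is new

The theorems are known, and the contribution here is the proof. It replaces the whole chain above, including the case $\sqrt2R$ on which the later proofs rest. It uses no code VOAs, no Virasoro frames, no second Ising vector, and no determination of the automorphism group of a VOA.

Beyond the definition of $V_L$, the proof of Theorem 2 needs only the list of simply laced root systems and the two general facts (F1) and (F2) below. All the earlier proofs use these two facts as well.

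The idea is to let $e$ act on the $(-1)$-eigenspace of $\theta$ in weights one and two, instead of on the Griess algebra $(V_L^+)_2$. Weight one shows that the relevant sublattice has rank 1 or 8. Weight two gives the coefficients of $e$.

Some ingredients have precedents. Applying $e_1$ to a vector negated by $\tau_e$ and comparing components is the device of [S, Lemma 2.1], where it is used inside $V_L^+$. The decomposition of $V_1$ and $V_2$ under an Ising vector, for general VOAs with $V_1\ne0$, is studied by Desmet and Olyslager [DO]. Virasoro vectors built from free bosons and exponentials have long been studied in physics (see, for example, [N]), and I claim no novelty for the trace identity of Step 1 by itself.

## 2. Standard facts

We write $Y(a,z)=\sum_n a_nz^{-n-1}$, and $D$ for the translation operator. We use the identities
$$[a_n,D]=na_{n-1},\qquad a_nb=\sum_{j\ge0}\frac{(-1)^{n+j+1}}{j!}D^j(b_{n+j}a).$$
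The second is skew-symmetry.

### Ising vectors

Let $e$ be an Ising vector of a VOA $V=\bigoplus_{n\ge0}V_n$, and put $\ell_n=e_{n+1}$. Then
$$[\ell_m,\ell_n]=(m-n)\ell_{m+n}+\tfrac{m^3-m}{24}\delta_{m+n,0},\qquad \ell_0e=2e,\qquad \ell_2e=\tfrac14\mathbf 1 .$$
We quote two results.

**(F1)** [DMZ] Under the operators $\ell_n$, the space $V$ is a direct sum of irreducible highest weight modules $L(\frac12,t)$ with $t\in\{0,\frac12,\frac1{16}\}$.

**(F2)** [M] The linear map $\tau=\tau_e$ that is $-1$ on the summands with $t=\frac1{16}$, and $+1$ on the others, is an automorphism of $V$.

Clearly $\tau^2=1$, $\tau e=e$, and $\tau$ commutes with every $\ell_n$. Working in each summand, we get three consequences.

* **(a)** $\ell_0$ is diagonalizable, with eigenvalues in $\{0,\frac12,\frac1{16}\}+\mathbb Z_{\ge0}$.
* **(b)** If $\ell_0v=0$, then $\ell_{-1}v=0$. Indeed, $\ell_{-1}$ kills the vacuum of $L(\frac12,0)$.
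* **(c)** If $\tau v=-v$ and $\ell_1v=\ell_2v=0$, then $\ell_0v=\frac1{16}v$. Indeed, $\ell_1$ and $\ell_2$ generate all $\ell_n$ with $n>0$, so $v$ is a sum of highest weight vectors of copies of $L(\frac12,\frac1{16})$.

### Lattice VOAs

We follow [FLM, Chapter 8]. Let $L$ be positive definite and even, without roots. Put $\mathfrak h=\mathbb C\otimes L$ and
$$V=V_L=\bigoplus_{\lambda\in L}V^\lambda,\qquad V^\lambda=M(1)\otimes e^\lambda .$$
Here $V^\lambda$ is the subspace on which $h(0)=\langle h,\lambda\rangle$ for all $h\in\mathfrak h$. The modes of a vector in $V^\lambda$ map $V^\mu$ into $V^{\lambda+\mu}$. In the twisted group algebra, $e^\lambda e^\mu=(-1)^{\langle\lambda,\mu\rangle}e^\mu e^\lambda=\pm e^{\lambda+\mu}$.

Since $L$ has no roots, we may identify $V_1$ with $\mathfrak h$ by $h=h(-1)\mathbf 1$. For $\alpha\in L_4$ we have $\theta(e^\alpha)=(e^\alpha)^{-1}$, and we choose signs so that this element is $e^{-\alpha}$. The space $(V_L^+)_2$ is spanned by the vectors $h(-1)h'(-1)\mathbf 1$ and $e^\alpha+e^{-\alpha}$ with $\alpha\in L_4$.

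If $\alpha,\beta\in L_4$ and $\beta\ne\pm\alpha$, then $|\langle\alpha,\beta\rangle|\le2$, because $\alpha\pm\beta$ have norm at least 4. The defining formula
$$Y(e^\beta,z)e^\alpha=z^{\langle\alpha,\beta\rangle}\bigl(1+\beta(-1)z+\cdots\bigr)e^\beta e^\alpha$$
therefore gives, for $\alpha,\beta\in L_4$,
$$
\begin{aligned}
&(e^{-\alpha})_3e^\alpha=\mathbf 1,\qquad (e^{-\alpha})_2e^\alpha=-\alpha,\\
&(e^\beta)_ne^\alpha=0\quad\text{if } n\ge2 \text{ and }\beta\ne-\alpha,\\
&(e^\beta)_1e^\alpha=e^\beta e^\alpha\quad\text{if }\langle\alpha,\beta\rangle=-2 .
\end{aligned}\tag{1}
$$

## 3. Proof of Theorem 2

Let $e\in V_L^+$ be an Ising vector. We regard it as an Ising vector of $V=V_L$. Fix an orthonormal basis $(h_i)$ of $\mathfrak h$ and write
$$e=q+\sum_{\alpha\in S}x_\alpha,\qquad q=\tfrac12\sum_{i,j}a_{ij}h_i(-1)h_j(-1)\mathbf 1,\qquad x_\alpha=c_\alpha e^\alpha .$$
Here $A=(a_{ij})$ is a complex symmetric matrix, viewed as an operator on $\mathfrak h$. The set $S\subseteq L_4$ satisfies $S=-S$, and $c_\alpha=c_{-\alpha}$ is a nonzero complex number for $\alpha\in S$. Put $x_\gamma=0$ for $\gamma\notin S$.

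We first record how $e$ acts in low weight. For $h\in\mathfrak h$,
$$h(0)e=\sum_{\beta\in S}\langle h,\beta\rangle x_\beta,\qquad h(1)e=Ah,\qquad h(n)e=0\quad(n\ge2).$$
Skew-symmetry turns this into
$$\ell_{-1}h=DAh-\sum_{\beta\in S}\langle h,\beta\rangle x_\beta,\qquad \ell_0h=Ah,\qquad \ell_nh=0\quad(n\ge1).\tag{2}$$
The Heisenberg relations give
$$q_1e^\alpha=\tfrac12\langle A\alpha,\alpha\rangle e^\alpha,\qquad q_ne^\alpha=0\quad(n\ge2),\qquad q_3q=\tfrac12\operatorname{tr}(A^2)\mathbf 1.\tag{3}$$
Also $(x_\alpha)_3q\in V_0\cap V^\alpha=0$ and $[\ell_1,D]=2\ell_0$. So (1)–(3) yield
$$\ell_1x_\alpha=-c_\alpha^2\alpha,\qquad \ell_2x_\alpha=c_\alpha^2\mathbf 1,\qquad \ell_2q=\tfrac12\operatorname{tr}(A^2)\mathbf 1,\qquad \ell_1Dh=2Ah.\tag{4}$$

### Step 1. The trace of $A$ is $\frac12$

By (4), the relation $\ell_2e=\frac14\mathbf 1$ reads
$$\tfrac12\operatorname{tr}(A^2)+\sum_{\beta\in S}c_\beta^2=\tfrac14.\tag{5}$$
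By (2) and (4), the relation $2\ell_0h=[\ell_1,\ell_{-1}]h=\ell_1\ell_{-1}h$ reads
$$2Ah=2A^2h+\sum_{\beta\in S}c_\beta^2\langle h,\beta\rangle\beta .$$
Taking traces and using (5), we get $2\operatorname{tr}A=2\operatorname{tr}(A^2)+4\sum_\beta c_\beta^2=1$.

### Step 2. The rank of $A$ is 1 or 8

The operator $A$ is the restriction of $\ell_0$ to $\mathfrak h$. By (a), it is diagonalizable with eigenvalues in $\{0,\frac12,\frac1{16}\}+\mathbb Z_{\ge0}$. They sum to $\frac12$. Hence the nonzero eigenvalues are **either $\frac12$ once, or $\frac1{16}$ eight times**.

Let $W=\operatorname{im}A$. Since $A$ is symmetric and diagonalizable, $W=(\ker A)^\perp$ and $\mathfrak h=W\oplus\ker A$. If $Ah=0$, then $\ell_{-1}h=0$ by (b), so (2) gives $\langle h,\beta\rangle=0$ for all $\beta\in S$. Thus
$$S\subseteq W.$$

Suppose that $\dim W=1$. Then (5) gives $\sum_\beta c_\beta^2=\frac18$. So $S$ is nonempty, and since it lies on a line, $S=\{\pm\alpha\}$ and $c_\alpha=\pm\frac14$. As $A$ is half the orthogonal projection onto $\mathbb C\alpha$, we have $q=\frac1{16}\alpha(-1)^2\mathbf 1$. Hence $e=\omega^\pm(\alpha)$.

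From now on $\dim W=8$, and $A$ is $\frac1{16}$ times the orthogonal projection onto $W$. Equation (5) becomes
$$\sum_{\beta\in S}c_\beta^2=\frac14-\frac1{64}=\frac{240}{32^2}.\tag{6}$$

### Step 3. An identity in weight two

The involution $\tau$ is $-1$ on $W$ and $+1$ on $\ker A=W^\perp$. So for $\lambda\in L\cap W$, $w\in V^\lambda$ and $h\in\mathfrak h$, (F2) gives
$$h(0)\,\tau w=\tau\bigl((\tau h)(0)w\bigr)=\langle\tau h,\lambda\rangle\,\tau w=-\langle h,\lambda\rangle\,\tau w .$$
Thus $\tau V^\lambda\subseteq V^{-\lambda}$ for all $\lambda\in S\cup\{0\}$. Comparing components in $\tau e=e$, we find that $\tau x_\alpha=x_{-\alpha}$ for all $\alpha\in S$.

Fix $\alpha\in S$ and put
$$v=x_\alpha-x_{-\alpha}+16c_\alpha^2\,\ell_{-1}\alpha .$$
Then $\tau v=-v$. By (2) and the Virasoro relations, $\ell_1\ell_{-1}\alpha=2\ell_0\alpha=\frac18\alpha$ and $\ell_2\ell_{-1}\alpha=3\ell_1\alpha=0$. So (4) gives
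$$\ell_1v=-2c_\alpha^2\alpha+2c_\alpha^2\alpha=0,\qquad \ell_2v=(c_\alpha^2-c_{-\alpha}^2)\mathbf 1=0 .$$
By (c), $(\ell_0-\frac1{16})v=0$. Since $(\ell_0-\frac1{16})\ell_{-1}\alpha=\ell_{-1}\alpha$, this says that $(\ell_0-\frac1{16})(x_\alpha-x_{-\alpha})=-16c_\alpha^2\,\ell_{-1}\alpha$. Expanding the right side by (2), we obtain
$$\bigl(\ell_0-\tfrac1{16}\bigr)(x_\alpha-x_{-\alpha})=-c_\alpha^2D\alpha+16c_\alpha^2\sum_{\beta\in S}\langle\alpha,\beta\rangle x_\beta .\tag{7}$$

### Step 4. The set $S$ is a root system of type $E_8$

We compare components in (7). Recall that $\ell_0=q_1+\sum_{\gamma\in S}(x_\gamma)_1$, and note that $D\alpha\in V^0$.

*The component in $V^\alpha$.* By (3), $q_1x_\alpha=\frac18x_\alpha$. Since $2\alpha\notin S$, the left side of (7) has component $(\frac18-\frac1{16})x_\alpha$. The right side has component $64c_\alpha^2x_\alpha$. Hence
$$c_\alpha=\pm\tfrac1{32}.$$
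This holds for every $\alpha\in S$, so (6) gives $|S|=240$.

*The component in $V^\beta$, where $\beta\in S$ and $k=\langle\alpha,\beta\rangle\in\{1,2\}$.* Here (7) gives
$$(x_{\beta-\alpha})_1x_\alpha-(x_{\beta+\alpha})_1x_{-\alpha}=\tfrac{k}{64}\,x_\beta\ne0 .$$
The vectors $\beta\pm\alpha$ have norm $8\pm2k$. So $x_{\beta+\alpha}=0$, and therefore $x_{\beta-\alpha}\ne0$. Thus $\beta-\alpha\in S$, which forces $k=2$. Then $\langle\beta-\alpha,\alpha\rangle=-2$, and by (1) the equation becomes
$$x_{\beta-\alpha}\,x_\alpha=\tfrac1{32}x_\beta\tag{8}$$
in the twisted group algebra.

Since $S=-S$, we have shown that $\langle\alpha,\beta\rangle\in\{0,\pm2\}$ for all $\alpha,\beta\in S$ with $\beta\neq\pm\alpha$. We have also shown that $S$ is closed under the reflections $\beta\mapsto\beta-\frac12\langle\alpha,\beta\rangle\alpha$. So $S$ is a simply laced root system with 240 elements, all of norm 4. Its rank is at most 8, because $S\subseteq W$.

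The irreducible simply laced root systems $A_r$, $D_r$, $E_6$, $E_7$, $E_8$ have $r(r+1)$, $2r(r-1)$, $72$, $126$, $240$ elements respectively [H, §§11–12]. One of rank $r\le8$ therefore has at most $30r$ elements, with equality only for $E_8$. Summing over the components of $S$, we see that $S$ has type $E_8$.

Consequently $E=\mathbb ZS$ is a sublattice of $L$ isomorphic to $\sqrt2E_8$, with $E_4=S$ and $\mathbb C\otimes E=W$. It follows that $q=\frac1{16}\omega_E$ and $e\in V_E^+$.

### Step 5. The signs

This step gives the explicit formula for $e$. It is not needed for Theorem 1.

For $\alpha\in S$ put $y_\alpha=32x_\alpha\in\{\pm e^\alpha\}$. Then $y_{-\alpha}=y_\alpha^{-1}$. By (8), $y_\beta=y_{\beta-\alpha}y_\alpha$ whenever $\langle\alpha,\beta\rangle=2$.

Choose simple roots $\alpha_1,\dots,\alpha_8$ of $S$, and let $s$ be the splitting with $s(\alpha_i)=y_{\alpha_i}$. If $\beta\in S$ is positive and not simple, then $\langle\alpha_i,\beta\rangle=2$ for some $i$, and $\beta-\alpha_i$ is positive of smaller height. By induction on height, $y_\beta=s(\beta)$ for all positive $\beta$. Taking inverses gives the same for negative $\beta$. Hence $e=\omega(E,s)$. $\qquad\blacksquare$

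## 4. Proof of Theorem 1

The Leech lattice has no roots, so Theorem 2 applies. If $e=\omega(E,s)$, then $e\in V_E^+$. If $e=\omega^\pm(\alpha)$, it suffices to find a sublattice $E\cong\sqrt2E_8$ containing $\alpha$. We do this as in [LS].

Take the standard description of $\Lambda$ in an orthogonal basis $\epsilon_1,\dots,\epsilon_{24}$ of $\mathbb R^{24}$ consisting of vectors of norm 2. Let $O$ be an octad of the Golay code. The vectors $\epsilon_i\pm\epsilon_j$ with $i,j\in O$, together with $\frac12\sum_{i\in O}\epsilon_i$, lie in $\Lambda$ and span a lattice $E'\cong\sqrt2E_8$.

The isometry group of $\Lambda$ is transitive on $\Lambda_4$ [CS, Chapter 10]. So some image $E$ of $E'$ under this group contains $\alpha$, and then $e\in V_E^+$. $\qquad\blacksquare$

## References

[CS] J. H. Conway and N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

[DO] J. Desmet and L. Olyslager, Decompositions of Griess algebras beyond the OZ-setting, arXiv:2608.09339 (2026).

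[DLMN] C. Dong, H. Li, G. Mason and S. P. Norton, Associative subalgebras of the Griess algebra and related topics, in *The Monster and Lie Algebras*, de Gruyter, 1998, 27–42.

[DMZ] C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro algebra and the moonshine module, *Proc. Sympos. Pure Math.* 56, Part 2 (1994), 295–316.

[FLM] I. Frenkel, J. Lepowsky and A. Meurman, *Vertex Operator Algebras and the Monster*, Academic Press, 1988.

[G] R. L. Griess, Jr., A vertex operator algebra related to $E_8$ with automorphism group $O^+(10,2)$, in *The Monster and Lie Algebras*, de Gruyter, 1998, 43–58.

[H] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[La] C. H. Lam, Code vertex operator algebras under coordinates change, *Comm. Algebra* 27 (1999), 4587–4605.

[LSY] C. H. Lam, S. Sakuma and H. Yamauchi, Ising vectors and automorphism groups of commutant subalgebras related to root systems, *Math. Z.* 255 (2007), 597–626; arXiv:math/0507371.

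[LS] C. H. Lam and H. Shimakura, Ising vectors in the vertex operator algebra $V_\Lambda^+$ associated with the Leech lattice $\Lambda$, *Int. Math. Res. Not.* (2007); arXiv:0810.5395.

[M] M. Miyamoto, Griess algebras and conformal vectors in vertex operator algebras, *J. Algebra* 179 (1996), 523–548.

[N] B. Noyvert, Quasi root systems and vertex operator realizations of the Virasoro algebra, arXiv:0912.0557 (2009).

[S] H. Shimakura, Classification of Ising vectors in the vertex operator algebra $V_L^+$, *Pacific J. Math.* 258 (2012), 487–495; arXiv:1202.6107.
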